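\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\bfA}{\mathbf A}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Particle swarm optimization with a fixed swarm]{The original particle swarm algorithm with a fixed number of particles: almost sure global optimization and the Lyapunov threshold}
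\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consensus-based optimization is a tractable substitute for particle swarm optimization (PSO), and its finite-particle guarantees typically need more particles as the accuracy or the confidence increases. We prove an exact global result for PSO itself, with personal bests, inertia and the original velocity clamp, and with a swarm of fixed size. Let $\gamma$ be the Lyapunov exponent of a particle whose attractors are frozen. Suppose that $\gamma>0$ and that the social coefficient is not too small, as holds for the coefficients of Kennedy and Eberhart. Then, for any sufficiently large swarm size and velocity bound, the best value found converges to the global minimum with probability one, in every dimension and from every nondegenerate initial configuration. Every coercive real-analytic objective is admissible, and the swarm size depends on the objective only through an order of vanishing of its derivatives. The error after $n$ steps is $O((\log n/n)^{2/d})$. For a unique nondegenerate minimizer it is $O(n^{-\beta})$, with $\beta$ arbitrarily large near the threshold $\gamma=0$. If $\gamma<0$, any nondegenerate local minimum can trap a swarm of any size. The proof uses no mean-field limit. It rests on the fact that a typical particle is rarely the leader.
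\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical survey}
Particle swarm optimization (PSO), due to Kennedy and Eberhart \cite{EK95,KE95}, is one of the most widely used derivative-free methods for nonconvex problems. Each particle is pulled at random toward the best point that it has visited and toward the best point that the swarm has visited. These two attractors depend discontinuously on the whole past, which makes the algorithm hard to analyze.

Consensus-Based Optimization (CBO) \cite{PTTM17} avoids this difficulty by using a Gibbs-weighted mean as the attractor. It has a global convergence theory at the mean-field level \cite{CCTT18,FKR24}, uniform-in-time propagation of chaos for small noise \cite{GHKV25}, and finite-particle estimates for well-prepared data \cite{HHK26}. Our starting point is the work of Choi, Lee and Song \cite{CLS25} on a regularized CBO model. Given a radius, a failure probability and an initial law of full support, they choose the parameters and the number of particles so that the particles reach consensus within that radius of the minimizer \cite[Theorem 1.5]{CLS25}. In a statement of this kind the swarm grows with the accuracy, and a large swarm has members near the minimizer from the start. This leaves a basic question open: \emph{does a swarm of fixed size, started anywhere, find the global minimum?}

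For PSO less is known. The classical stability theory \cite{CK02,Pol09} freezes the attractors. In that setting the exact stability boundary is the zero set of a Lyapunov exponent \cite{HEJ15,BRW20}, and the simulations in \cite{HEJ15} show the best performance near this boundary. With moving attractors, the swarm may collapse at a point that is not even a local minimizer \cite{BE10,LW11,RSW15}. Schmitt and Wanka \cite{SW15} proved almost sure convergence to a \emph{local} optimum in dimension one, and in higher dimensions for a modified algorithm. Global guarantees are available after modifications that enforce exploration \cite{BE10,TCLW21}, and for regularized mean-field models with well-prepared data \cite{GP21,HQR23}. The parameter ranges of the latter shrink in the limits that recover PSO \cite{HKT26}. We refer to \cite{BHK26,BDY26} for recent work on long-time stability and on continuous-time limits. To our knowledge, almost sure global convergence of the unmodified algorithm with a fixed swarm has not been established for multimodal objectives, and no global rate is known.

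\subsection{The particle swarm model}
Let $f:\R^d\to\R$ be the objective. For $i=1,\dots,N$, the positions and velocities evolve by
\begin{equation}\label{eq:pso}
\begin{cases}
V^i_{n+1}=\Pi\big(wV^i_n+c_1U^i_n\odot(P^i_n-X^i_n)+c_2U'^{\,i}_n\odot(G_n-X^i_n)\big),\\
X^i_{n+1}=X^i_n+V^i_{n+1}.
\end{cases}
\end{equation}
Here $U^i_n,U'^{\,i}_n$ are independent and uniform on $[0,1]^d$, $\odot$ is the componentwise product, and $\Pi$ clamps each component to $[-\bar v,\bar v]$. Initially $P_0^i=X_0^i$, and $G_0$ is a best point among the $X_0^i$. The attractors change as follows.
\begin{itemize}
\item If $f(X^i_{n+1})<f(P^i_n)$, then $P^i_{n+1}=X^i_{n+1}$ and we say that $i$ is \emph{updated} at time $n+1$. Otherwise $P^i_{n+1}=P^i_n$.
\item If $\min_jf(X^j_{n+1})<f(G_n)$, then $G_{n+1}=X^i_{n+1}$ for the smallest minimizing index $i$, and we say that $i$ \emph{leads} at time $n+1$. Otherwise $G_{n+1}=G_n$.
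\end{itemize}
The original algorithm has $w=1$ and $c_1=c_2=2$. The inertia weight $w$ was added in \cite{SE98}. We work in the parameter region
\[
\mathcal A:=\{(w,c_1,c_2):\ 0<w\le1,\ \ c_1>0,\ \ c_2>2(1-w),\ \ c_1+c_2>1\}.
\]

If both attractors are frozen at the origin and the clamp is inactive, each step multiplies a coordinate pair $(x,v)$ by
\[
A(\phi)=\begin{pmatrix}1-\phi&w\\-\phi&w\end{pmatrix},\qquad \phi=c_1u+c_2u',
\]
where $u,u'$ are independent and uniform on $[0,1]$. Let $\bfA_n$ be the product of $n$ independent copies of this matrix, and set
\[
\gamma=\gamma(w,c_1,c_2):=\lim_{n\to\infty}\tfrac1n\bbE\log\|\bfA_n\|.
\]
This is the exponent studied in \cite{HEJ15}. It does not depend on $f$, $d$ or $N$.

\subsection{Main results}
We write $\underline f:=\inf f$ and make two assumptions.

\begin{assumption}\label{as:init}
The initial data are deterministic and satisfy $0<|V^i_{0,k}|\le\bar v$ and $X^i_{0,k}\ne X^j_{0,k}$ for all $i\ne j$ and all $k$. The set $\{f\le\max_if(X_0^i)\}$ is contained in a closed axis-parallel cube $\calK$ of side $2D$.
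\end{assumption}

\begin{assumption}\label{as:type}
For some integer $r\ge2$, we have $f\in\mathcal C^r(\R^d)$ and
\[
\sum_{j=1}^r|\partial_k^jf(x)|>0\qquad\text{for all }x\in\calK,\ k=1,\dots,d.
\]
\end{assumption}

\begin{remark}
The initial particles may all lie in an arbitrarily small neighborhood of a bad local minimum. Random initial data with a density are covered by conditioning. Assumption \ref{as:type} only excludes infinite flatness along a coordinate direction. It holds with $r=\deg f$ for coercive polynomials, with $r=3$ for the Rastrigin function, and with some $r$ for every coercive real-analytic function. By transversality, it holds with $r=d+1$ for a generic smooth function.
\end{remark}

\begin{theorem}[Almost sure global optimization with a fixed swarm]\label{thm:main}
Let $(w,c_1,c_2)\in\mathcal A$ with $\gamma>0$. There exist $N_0$ and $\Gamma_0$, depending only on $d,r,w,c_1,c_2$, with the following property. If Assumptions \ref{as:init} and \ref{as:type} hold, $N\ge N_0$ and $\bar v\ge\Gamma_0D$, then $f(G_n)\to\underline f$ almost surely. More precisely,
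\[
f(G_n)-\underline f=O\big((\log n/n)^{2/d}\big)\qquad\text{almost surely}.
\]
\end{theorem}

The swarm size does not depend on the number, depth or width of the local minima. The rate above is that of pure random search. Near the threshold, the swarm is faster than any prescribed power of $n$.

\begin{theorem}[Arbitrarily high order near the threshold]\label{thm:rate}
Let $\beta>0$, and let $\pi_*\in\mathcal A$ satisfy $\gamma(\pi_*)=0$. There is a neighborhood $\mathcal U$ of $\pi_*$, depending only on $\pi_*,\beta,d$, with the following property. In the setting of Theorem \ref{thm:main}, suppose that $(w,c_1,c_2)\in\mathcal U$ and that $f$ has a unique global minimizer $x^*$, with $\nabla^2f(x^*)$ positive definite. Then
\[
|G_n-x^*|=O(n^{-\beta})\qquad\text{almost surely}.
\]
\end{theorem}

The next result shows that the conclusion of Theorem \ref{thm:main} fails on the other side of the threshold, however large $N$ and $\bar v$ are.

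\begin{theorem}[Trapping below the threshold]\label{thm:trap}
Let $(w,c_1,c_2)\in\mathcal A$ with $\gamma<0$, and let $N$ and $\bar v$ be arbitrary. Let $x^\circ$ be a local minimizer of $f\in\mathcal C^2(\R^d)$ with positive definite Hessian. Suppose that $X_0^1=x^\circ$ and that $\max_i(|X_0^i-x^\circ|+|V_0^i|)\le\e$. Then, with probability tending to one as $\e\to0$, we have $G_n=x^\circ$ for all $n$, and every particle converges exponentially fast to $x^\circ$.
\end{theorem}

\begin{corollary}[The classical coefficients]\label{cor:KE}
Let $c_1=c_2=2$. There exists $w_*\in(0,1)$ such that Theorem \ref{thm:main} applies for every $w\in(w_*,1]$, and the exponent $\beta$ of Theorem \ref{thm:rate} may be taken arbitrarily large as $w\downarrow w_*$. In particular, Theorem \ref{thm:main} applies to the algorithm of Kennedy and Eberhart.
\end{corollary}

\begin{remark}
We record the limits of these results. The constants $N_0$ and $\Gamma_0$ are not evaluated numerically, and the constants in the $O(\cdot)$ terms are random and depend on all the data. For $\gamma>0$ it is the best point that converges, while the particles keep moving and do not reach consensus. The case $\gamma=0$ is not treated, and Theorem \ref{thm:trap} uses initial data with one particle at the local minimizer. Some lower bound on $\bar v/D$ is necessary when $w<1$, since a particle overshoots its attractors by at most $\bar v/(1-w)$.
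\end{remark}

It may seem evident that an unstable swarm keeps exploring. However, $\gamma$ only describes a particle whose attractors stand still. A particle that is updated at every step feels no pull from its personal best, and its motion can then be contracting although $\gamma>0$. Some coordinates may also collapse while others remain active. The core of the proof is therefore to show that \emph{updates are rare} (Proposition \ref{prop:rare}).

At most one particle leads at each time, so a typical particle leads with frequency at most $1/N$. Until it leads, $G_n$ is independent of its noise. We show that such a particle has a fixed chance of either leading or escaping for a long time without updates, unless $f(G_n)$ is falling at an exponentially increasing speed. In the latter case the oscillation of $f$ over the box spanned by the particle and its attractors grows exponentially, which cannot last. Decoupling a particle by deleting it is the familiar leave-one-out, or cavity, device. Our oscillation functional is close in spirit to the swarm potentials of \cite{SW15,RSW15}.

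\subsection{Organization of the paper}
Section \ref{sec:pre} contains the single-particle estimates and two auxiliary lemmas. Section \ref{sec:rare} proves that updates are rare. Section \ref{sec:glob} deduces Theorems \ref{thm:main} and \ref{thm:rate} and Corollary \ref{cor:KE}, and Section \ref{sec:trap} proves Theorem \ref{thm:trap}. The two auxiliary lemmas are proved in the appendices.

\section{Preliminary estimates}\label{sec:pre}

The algorithm commutes with translations and dilations, so we assume that $\calK=[-1,1]^d$. All attractors stay in $\calK$. Unless stated otherwise, $C,c,\theta$ denote positive constants depending only on $d,r,w,c_1,c_2$. Let $\calF_n$ be generated by the random coefficients of the first $n$ steps.

We write $\#_T\{\cdots\}$ for the number of times $n<T$ at which an event occurs. The notation $a_T\preceq b_T$ means that $a_T\le b_T+o(T)$ almost surely. We often use the martingale strong law: if $\xi_n$ is $\calF_{n+m}$-measurable for a fixed $m$, and $\sup_n\bbE\xi_n^2<\infty$, then
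\begin{equation}\label{eq:slln}
\sum_{n<T}\big(\xi_n-\bbE[\xi_n\mid\calF_n]\big)=o(T)\qquad\text{almost surely}.
\end{equation}

\subsection{One step and the test particle}
For a particle with position $x$, velocity $v$ and attractors $p,g$, set
\[
\kappa_k:=|p_k-x_k|+|g_k-x_k|,\qquad \rho_k:=|v_k|+\kappa_k.
\]
Thus $\kappa_k$ is the scale of the noise in the next step. We omit $k$ when a coordinate is fixed.

\begin{lemma}\label{lem:step}
Fix a coordinate with $\rho>0$. Let $\tilde v$ be the next velocity before clamping, and let $\tilde x=x+\tilde v$. Then $|\tilde v-wv|\le C\kappa$. If $\kappa>0$, then $\tilde v$ has a conditional density bounded by $C/\kappa$. Moreover, for $\eta>0$,
\begin{equation}\label{eq:step}
\bbP(|\tilde v|\le\eta\rho)+\bbP(|\tilde x-p|\le\eta\rho)\le C\eta,\qquad
\bbP\big(|\Pi\tilde v|\le\eta\min\{\rho,\bar v\}\big)\le C\eta.
\end{equation}
\end{lemma}
\begin{proof}
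The variable $\tilde v-wv$ is a sum of two independent uniform variables, one of which ranges over an interval of length at least $c\kappa$. This gives the first two claims, and it gives \eqref{eq:step} when $\kappa\ge c'\rho$. If $\kappa<c'\rho$ and $c'$ is small, then $|\tilde v|$ and $|\tilde x-p|$ are surely at least $w\rho/2$.
\end{proof}

In particular, almost surely no velocity component ever vanishes.

Fix a particle $i$ and a time $n_0$. Run the other particles from time $n_0$ with their own noise, with $i$ deleted and with $G_{n_0}$ as the initial global best. Let $(g_n)_{n\ge n_0}$ be the resulting global best. The \emph{test particle} starts from the state of $i$, uses the noise of $i$, and updates its personal best by the usual rule, but is attracted to $g_n$ in place of $G_n$. Two facts follow from the definitions, the second by induction.
\begin{itemize}
\item Given $\calF_{n_0}$, the path $(g_n)$ is independent of the noise of $i$. We may therefore condition on it and treat it as deterministic.
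\item As long as $i$ has not led after $n_0$, we have $g_n=G_n$, and the test particle coincides with $i$.
\end{itemize}

\subsection{Growth of a particle in a deterministic environment}
The matrix $A(\phi')^{-1}A(\phi)$ is the shear $(x,v)\mapsto(x,v+(\phi'-\phi)x/w)$, and $A(0)$ does not preserve the line $\{x=0\}$. Hence the matrices $w^{-1/2}A(\phi)$ generate a noncompact subgroup of $\mathrm{SL}_2(\R)$ that preserves no finite union of lines. This remains true for $c_1=0$. The theorems of Furstenberg \cite{Fur63} and Le Page \cite{LeP82}, see \cite[Chapters II, III and V]{BL85}, then give:
\begin{itemize}
\item[(R1)] $\gamma>\frac12\log w$;
\item[(R2)] $n^{-1}\bbE\log|\bfA_nz|\to\gamma$, uniformly over unit vectors $z$;
\item[(R3)] $n^{-1/2}(\log|\bfA_nz|-n\gamma)$ converges in law to a centered nondegenerate Gaussian, uniformly over unit vectors $z$.
\end{itemize}
We put $\gamma_0:=\gamma(w,0,c_2)$. By (R1), $\gamma_0>\log w$.

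Consider one coordinate of an unclamped particle, with deterministic initial state and deterministic $(g_n)$. We call its motion \emph{free} if $p_n=p_0$ for all $n$, and \emph{social} if $p_n=x_n$ for all $n\ge1$.

\begin{lemma}\label{lem:growth}
Let $\gamma'<\gamma$ in the free case and $\gamma'<\gamma_0$ in the social case. There are $C,\theta>0$, depending also on $\gamma'$, such that, if $\kappa_0>0$,
\begin{equation}\label{eq:growth}
\bbP\big(|x_n-y|\le\eta e^{\gamma'n}\kappa_0\big)\le C\eta^\theta\qquad(n\ge1,\ y\in\R,\ \eta>0).
\end{equation}
In the free case, if $\rho_0>0$, we also have
\begin{equation}\label{eq:free}
\bbP\big(\kappa_n\le\eta e^{\gamma'n}\rho_0\big)\le C\eta^\theta\qquad(n\ge1,\ \eta>0).
\end{equation}
\end{lemma}
\begin{proof}
Use the matrices with the given $c_1$ in the free case, and with $c_1=0$ in the social case. By (R2), there is $m$ such that $\inf_{|z|=1}\bbE\log|\bfA_mz|>\gamma'm$. Since $\log|\bfA_mz|$ is bounded, $\bbE|\bfA_mz|^{-\theta}\le e^{-\theta\gamma'm}$ for all unit $z$ and some $\theta\in(0,1)$. Iterating gives $\bbE|\bfA_nz|^{-\theta}\le Ce^{-\theta\gamma'n}$.

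Let $\Sigma_n$ be the first component of $\bfA_{n-1}(1,1)^\top$. The bound on $\tilde x$ in \eqref{eq:step} with $p=g=0$, whose proof also works for $c_1=0$, applies to the last factor. It yields $\bbE|\Sigma_n|^{-\theta}\le Ce^{-\theta\gamma'n}$.

The recursion is affine. Hence $x_n=\Sigma_nv_1+b_n$, where $\Sigma_n$ and $b_n$ depend only on the noise after the first step. The density of $v_1$ is at most $C/\kappa_0$, so the probability in \eqref{eq:growth} is at most
\[
\bbE\min\{1,C\eta e^{\gamma'n}/|\Sigma_n|\}\le C\eta^\theta.
\]
For \eqref{eq:free}, note that $\kappa_n\ge|x_n-p_0|$. Use \eqref{eq:step} for the first step and \eqref{eq:growth} from time $1$ on, each with $\sqrt\eta$ in place of $\eta$.
\end{proof}

The next lemma says that growth has positive probability for every pattern of updates. This is the only place where we use $c_2>2(1-w)$.

\begin{lemma}\label{lem:boost}
There are $m_0\in\mathbb N$ and $a_0,q_0>0$ with the following property. Consider an unclamped particle with deterministic $(g_n)$ and arbitrary adapted $(p_n)$. If $T$ is a multiple of $m_0$, then with probability at least $q_0^T$,
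\begin{equation}\label{eq:boost}
\kappa_{T,k}\ge c\,e^{a_0(T-t)}\kappa_{t,k}\qquad\text{for all }0\le t\le T\text{ and all }k.
\end{equation}
\end{lemma}
\begin{proof}
Choose $m_0$ and $\e\in(0,1)$ such that
\[
b:=(1-\e)^{m_0}\tfrac{c_2}2(1+w+\dots+w^{m_0-1})>1.
\]
Fix a coordinate, and set $L_t:=x_t+(w+\dots+w^{m_0-t})v_t-g_{m_0}$ for $0\le t\le m_0$. Then $L_{m_0}=x_{m_0}-g_{m_0}$, and
\[
L_{t+1}=L_t+(1+\dots+w^{m_0-t-1})\big(c_1u(p_t-x_t)+c_2u'(g_t-x_t)\big).
\]
This is an affine function of $(u,u')\in[0,1]^2$. The maximum $\mu$ of its modulus is attained at a corner. It is at least $|L_t|$, and at least half of the oscillation of the function. Hence $|L_{t+1}|\ge(1-\e)\mu$ on a corner square of side $\e/2$. If the coefficients fall in these squares for all $t<m_0$, then
\[
|x_{m_0}-g_{m_0}|\ge\max\Big\{b|x_0-g_0|,\ c\max_{t<m_0}\kappa_t\Big\}.
\]
Imposing this in every coordinate and in every block of $m_0$ steps gives \eqref{eq:boost}, with $q_0=(\e^2/4)^d$ and $a_0=m_0^{-1}\log b$.
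\end{proof}

\subsection{Oscillation on boxes and a tightness criterion}
A \emph{box} is a product of $d$ compact intervals of positive length. We write $|Q|_k$ for its side lengths, $|Q|_\infty$ for the largest of them, and $\omega(Q):=\osc_Qf$.

\begin{lemma}\label{lem:osc}
There is $C=C(d,r)$ such that, for every $\e_1>0$, there exists $\omega_*>0$, depending on $f$ and $\e_1$, with the following property. Put $\hat\omega:=\min\{\omega,\omega_*\}$. Let $Q\subset H$ be boxes meeting $\calK$, and let $\lambda_k=|H|_k/|Q|_k$. Then:
\begin{itemize}
\item[(i)] $\hat\omega(H)\le C(\max_k\lambda_k)^r\hat\omega(Q)$;
\item[(ii)] $\hat\omega(H)\ge\min\{\omega_*,\,C^{-1}(\min_k\lambda_k)\,\omega(Q)\}$;
\item[(iii)] $\hat\omega(Q)\ge\omega_*\min\{1,|Q|_\infty\}^r$;
\item[(iv)] for all $t\in\R$ and $\eta>0$,
\[
\vol\{x\in H\cap\calK:|f(x)-t|\le\eta\,\hat\omega(H)\}\le C(\eta+\e_1)^{1/r}\vol H.
\]
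\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tight}
Let $Y_n\in[0,\infty)$ be adapted, with $\bbE[(Y_{n+1}-Y_n)_+^2\mid\calF_n]\le C_0^2$. Let $\mu>0$, and set $\e_0:=\mu^2/(4(\mu+C_0)^2)$. Suppose that there are $m$, $Y_*$ and events $B_n\in\calF_{n+m}$ such that
\[
\bbP\big(Y_{n+m}>Y_n-\mu m,\ B_n^c\mid\calF_n\big)\le\e_0\qquad\text{on }\{Y_n\ge Y_*\}.
\]
Then for every $\e>0$ there are $K$ and $C_\e$, depending only on $\e,C_0,\mu,m,Y_*$, such that
\[
\#_T\{Y_n\ge K\}\preceq\e T+C_\e\,\#_T\{B_n\}.
\]
\end{lemma}

These lemmas are proved in Appendices \ref{app:osc} and \ref{app:tight}.

\section{Personal bests are rarely updated}\label{sec:rare}

Two kinds of states need separate treatment. Given large constants $\Lambda$ and $K_c$, we call a particle \emph{outer} if $\max_k\rho_k>\Lambda$. We say that it \emph{coasts} if it is not outer and $|v_k|>K_c\kappa_k$ for some $k$. An outer particle may feel the clamp, and a coasting particle has almost no noise in one coordinate.

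\subsection{Outer and coasting states}

\begin{lemma}\label{lem:outer}
Let $\e>0$. If $\Lambda$ is large enough in terms of $\e$, and $\bar v\ge\Lambda$, then for each $i$,
\[
\#_T\{i\text{ is outer at time }n\text{ and updated at time }n+1\}\preceq\e T.
\]
\end{lemma}
\begin{proof}
Let $\Lambda'=c\Lambda$, with $c$ small. In a fixed coordinate, call $n$ a \emph{fast crossing} if $|x_n|\le1$ and $|v_n|\ge\Lambda'$. Suppose that $|x_{n+1}|\le1$ and $|v_{n+1}|<\Lambda'$. Then the step was unclamped and $|x_n|\le\Lambda'+1$, so $\rho_n\le C\Lambda'\le\Lambda$. Thus every update from an outer state is a fast crossing in some coordinate. It suffices to count fast crossings.

Put $\|x\|:=\max\{1,\operatorname{dist}(x,\bar v\mathbb Z)\}$. We claim that
\begin{equation}\label{eq:phase}
\bbE[\|x_{n+1}\|^{-1/2}\mid\calF_n]\le C\|x_n\|^{-1/2}.
\end{equation}
This is trivial if $\|x_n\|\le2$. Otherwise $\kappa_n\ge\|x_n\|/2$. A clamped step preserves $\|\cdot\|$. An unclamped step lands in an interval of length $2\bar v$, with density at most $C/\kappa_n$, and therefore
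\begin{equation}\label{eq:uncl}
\bbP(\text{the step is unclamped and }\|x_{n+1}\|\le t\mid\calF_n)\le Ct/\kappa_n.
\end{equation}
The claim follows.

Let $n$ be a fast crossing, say with $v_n>0$. Then $y:=x_{n+1}$ lies in $[w\Lambda'/2,\bar v+1]$, and $|v_{n+1}-y|\le1$. The next velocity before clamping is $(w-\phi)y+O(1)$. That step is thus unclamped whenever $\phi\in[w/2,w]$, an event whose probability we denote by $4q>0$. By \eqref{eq:uncl}, we get $\|x_{n+2}\|\ge c\Lambda'$ with probability at least $2q$. In that case, \eqref{eq:phase} bounds the probability of a crossing in $[n+2,n+L]$ by $LC^L(c\Lambda')^{-1/2}$. This is at most $1/2$ if $\Lambda$ is large in terms of $L$.

Hence each fast crossing is followed, with conditional probability at least $q$, by $L$ steps without one. By \eqref{eq:slln}, $q\,\#_T\{\text{fast crossings}\}\preceq T/L$. It remains to take $L$ large.
\end{proof}

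\begin{lemma}\label{lem:coast}
Let $\Lambda$ be large and $\bar v>4\Lambda$. For every $\e>0$ there are $K_c$ and $N_0$, independent of $f$ and $\bar v$, such that for $N\ge N_0$,
\[
\sum_{i=1}^N\#_T\{i\text{ coasts}\}\preceq\e NT.
\]
\end{lemma}
\begin{proof}
Fix a coordinate and two particles $i\ne j$. Set
\[
W_n:=|V^i_n|+|V^j_n|,\qquad\bar\kappa_n:=\kappa_n^i+\kappa_n^j\ge|X_n^i-X_n^j|.
\]
Let $Y_n:=\log^+(W_n/\bar\kappa_n)$ if $W_n\le2\Lambda$, and $Y_n:=0$ otherwise. Assumption \ref{as:init} gives $Y_0<\infty$. We verify the hypotheses of Lemma \ref{lem:tight}.

\medskip
\noindent\textbf{Step 1: Increments.}
If $W_{n+1}\le2\Lambda$, neither particle is clamped. Their noises are independent, so Lemma \ref{lem:step} gives
\begin{equation}\label{eq:pair}
\bbP(W_{n+1}\le2\Lambda,\ \bar\kappa_{n+1}\le\eta\bar\kappa_n\mid\calF_n)\le C\eta.
\end{equation}
There are three cases.
\begin{itemize}
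\item If $W_n\le2\Lambda$, then $W_{n+1}\le Ce^{Y_n}\bar\kappa_n$, and we apply \eqref{eq:pair}.
\item If $W_n>2\Lambda$ and $\bar\kappa_n\ge c\Lambda$, we use $Y_{n+1}\le\log^+(2\Lambda/\bar\kappa_{n+1})$ and \eqref{eq:pair}.
\item If $W_n>2\Lambda$ and $\bar\kappa_n<c\Lambda$, with $c$ small, the faster particle moves to distance at least $w\Lambda/4$ from $[-1,1]$. Thus $Y_{n+1}\le C$.
\end{itemize}
In every case, $\bbP(Y_{n+1}>Y_n+t\mid\calF_n)\le Ce^{-t}$.

\medskip
\noindent\textbf{Step 2: Drift.}
Let $B_n$ be the event that $i$ or $j$ leads during $(n,n+m]$. Choose $\gamma''\in(\log w,\gamma_0)$, and put $\mu=(\gamma''-\log w)/2$. Shift time so that $n=0$, and suppose that $Y_0\ge Y_*$. We will choose $m$ large and then $Y_*$ large. Label the particles so that $\kappa_0^i\ge\bar\kappa_0/2$.

Put $\eta=e^{-Y_0/2}$, and let $\tau$ be the first $t\ge1$ with $\bar\kappa_t\ge\eta W_0$. For $t\le\tau\wedge m$, each of the two velocities differs from $w^t$ times its initial value by at most $Cm\eta W_0$. Thus there is no clamping, and
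\[
\tfrac12w^tW_0\le W_t\le2w^tW_0.
\]
If $\tau\le m$, then $Y_\tau\le Y_0/2+\log2$. By Step 1, we then have $Y_m\le Y_0-\mu m$ outside an event of probability $\e_0/2$.

Suppose that $\tau>m$. For $1\le t\le m$, we have $|V^i_t-V^j_t|\le\bar\kappa_t+\bar\kappa_{t-1}\le2\eta W_0$. It follows that $|V^i_t|>\kappa^i_t+\kappa^i_{t-1}$. This is impossible if $P^i_t=P^i_{t-1}$, so $i$ is updated at each of these times. On $B_0^c$, the coordinate of $i$ therefore performs the social motion in the environment $(g_t)$ of its test particle. By \eqref{eq:growth} with $y=g_m$ and $\gamma'\in(\gamma'',\gamma_0)$, we have $\bar\kappa_m\ge e^{\gamma''m}\bar\kappa_0$ outside an event of probability $\e_0/2$. Then
\[
Y_m\le(Y_0+\log2-2\mu m)_+\le Y_0-\mu m.
\]

\noindent\textbf{Step 3: Summation over pairs.}
At most one particle leads at each time. Hence Lemma \ref{lem:tight} gives, for each $\e'>0$, a constant $K$ such that
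\[
\sum_{i\ne j}\#_T\{Y^{ij}_n\ge K\}\preceq\e'N^2T+2mC_{\e'}NT.
\]
Take $K_c=e^K$. If $\nu_n$ particles coast in the chosen coordinate at time $n$, then at least $\nu_n(\nu_n-1)$ ordered pairs satisfy $Y^{ij}_n\ge K$. By the Cauchy--Schwarz inequality,
\[
\sum_{n<T}\nu_n\preceq T+NT(\e'+2mC_{\e'}/N)^{1/2}.
\]
We sum over the coordinates, choose $\e'$ small, and then choose $N_0$ large.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:rare}
Let $\gamma>0$ and $\e\in(0,1)$. There are $N_0$ and $\Gamma_0$, depending only on $\e,d,r,w,c_1,c_2$, such that for $N\ge N_0$ and $\bar v\ge\Gamma_0$,
\[
\sum_{i=1}^N\#_T\{i\text{ is updated}\}\preceq\e NT.
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound with $C\e$ in place of $\e$. Put $a:=\min\{a_0,\gamma/4\}$. We choose constants in the order
\[
K,\ \Lambda,\ K_c,\ T_1,\ M,\ \e_1,\ N_0,\ \Gamma_0,
\]
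and none of them depends on $f$. We set $L:=M^2$ and $\delta:=\e_1\omega_*$, where $\omega_*$ is given by Lemma \ref{lem:osc}.

\medskip
\noindent\textbf{Step 1: The potential.}
For a particle or a test particle, let $Q_n$ be the smallest box containing $x_n$, $x_n-v_n$, $p_n$ and $g_n$. Its sides satisfy $\max\{|v_{n,k}|,\kappa_{n,k}/2\}\le|Q_n|_k\le\rho_{n,k}$. Define
\[
\Phi(Q):=\log\big(\omega_*/\hat\omega(Q)\big)\ge0,\qquad\Phi_n:=\Phi(Q_n).
\]
Let $H_n$ be the smallest box containing $Q_{n-1}\cup Q_n$. We claim that
\begin{equation}\label{eq:pot}
\Phi_n\le\Phi(H_n)+\xi_n\le\Phi_{n-1}+\xi_n,\qquad\bbP(\xi_n>t\mid\text{past})\le Ce^{-t/r},
\end{equation}
for suitable $\xi_n\ge0$. Suppose first that the state at time $n-1$ is not outer. Both boxes contain $x_{n-1}$, so $|H_n|_k\le\rho_{n-1,k}+|Q_n|_k$. By Lemma \ref{lem:osc}(i), we may take
\[
\xi_n=C+r\log\Big(1+\max_k\rho_{n-1,k}/|v_{n,k}|\Big).
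\]
If instead $\rho_{n-1,k}>\Lambda$ for some $k$, Lemma \ref{lem:osc}(iii) lets us take $\xi_n=r\log^+(1/|v_{n,k}|)$. The tail bound follows from \eqref{eq:step} in both cases. In the outer case, \eqref{eq:step} also gives $\bbE[\xi_n\mid\text{past}]\le C/\Lambda$.

Set
\[
\chi_n:=(\xi_n-\log K)_++\xi_n\mathbf 1\{\text{the state at time $n-1$ is outer}\}.
\]
We choose $K\ge e$ and $\Lambda$ so large that $\bbE[\chi_n\mid\text{past}]\le\e$ and that Lemma \ref{lem:outer} holds. We then choose $K_c$ by Lemma \ref{lem:coast}, with $\e/\log K$ in place of $\e$.

\medskip
\noindent\textbf{Step 2: Decomposition into episodes.}
Fix a particle $i$ and a window $[jL,(j+1)L]$, which we relabel $[0,L]$. Consider the test particle of $i$ started at time $0$, and condition on $\calF_0$ and on $(g_n)$. If $f(g_L)<f(g_0)-\delta$, put $\zeta=0$. Otherwise let $\zeta$ be the first time at which
\[
f(x_n)<f(g_n)\qquad\text{or}\qquad f(p_n)<f(p_0)-\delta.
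\]
We cut time into consecutive episodes. An episode starts at time $n$ only if $n<\zeta\wedge L$, and it is of one of three types.
\begin{itemize}
\item[(a)] If the particle is outer or coasts, or if $n>L-M$, the episode is a single step.
\item[(b)] Otherwise, suppose that some $m\in[1,M]$ satisfies
\begin{equation}\label{eq:run}
f(g_{n+m-1})-f(g_{n+m})>K\omega(Q_n)e^{am/2}.
\end{equation}
Then the episode is a \emph{run}, and its length is the least such $m$.
\item[(c)] Otherwise the episode is a \emph{trial}. It ends at the first update in $(n+T_1,n+M]$, or at time $n+M$ if there is none.
\end{itemize}
In a run, the box $H_{n+m}$ contains $g_{n+m-1}$ and $g_{n+m}$, and the decrement in \eqref{eq:run} is at most $\delta\le\omega_*$. Thus $\Phi(H_{n+m})\le\Phi_n-\log K-am/2$. By \eqref{eq:pot},
\begin{equation}\label{eq:gain}
\Phi_{n+m}-\Phi_n\le-am/2+\chi_{n+m}.
\end{equation}

\noindent\textbf{Step 3: A trial has a fixed chance of success.}
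Call a trial successful if it lasts $M$ steps or if $\zeta$ occurs during it. We show that this has conditional probability at least $q:=q_0^{T_1}/2$, which does not depend on $M$.

Shift time so that the trial starts at $0$, and write $\omega_0=\omega(Q_0)$. The particle is not outer, so its velocity stays below $C^M\Lambda$ for $M$ steps. Taking $\Gamma_0>C^M\Lambda$ excludes clamping. Let $T_1$ be a multiple of $m_0$. With probability at least $q_0^{T_1}$, the bound \eqref{eq:boost} holds with $T=T_1$. Condition on the past up to time $T_1$, and assume that it does. From time $T_1$ on, we follow the free motion with $p$ frozen at $p_{T_1}$. It coincides with the test particle up to the next update.

Suppose that the trial ends with an update at time $n+1<\zeta$. Then $f(g_{n+1})\le f(x_{n+1})<f(p_0)$, and $f(x_{n+1})\ge f(p_0)-\delta$. We have $f(p_0)-f(g_0)\le\omega_0$, and \eqref{eq:run} fails for every $m\le M$. Hence the event
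\[
E_n:=\Big\{x_{n+1}\in\calK,\ \ |f(x_{n+1})-f(p_0)|\le\min\{\delta,\,CK\omega_0e^{an/2}\}\Big\}
\]
occurs. It suffices to show that $\sum_{T_1\le n<M}\bbP(E_n)\le1/2$.

In each coordinate, set $S_n:=\max_{0\le t\le n}e^{a(n-t)}\kappa_t$. By \eqref{eq:boost}, $S_{T_1}\le C\kappa_{T_1}$. Apply \eqref{eq:free}, with $\gamma'=2a$, from each time $t\in[T_1,n)$, and sum the resulting geometric series. This gives
\begin{equation}\label{eq:env}
\bbP(\kappa_n\le\eta S_n)\le C\eta^\theta\qquad(n\ge T_1).
\end{equation}
The particle does not coast at time $0$, so $\rho_0\le(1+K_c)e^{-an}S_n$. Since $|v_t|\le|v_0|+C\sum_{s<t}\kappa_s$, every possible value of $x_{n+1}$ satisfies
\[
|x_{n+1}-x_0|\le(n+1)\rho_0+C\sum_{s\le n}(n+1-s)\kappa_s\le CS_n,
\]
provided that $(n+1)(1+K_c)e^{-an}\le1$ for all $n\ge T_1$.

Let $H$ be the box centered at $x_0$ with half-sides $CS_{n,k}$. It is known at time $n$, and it contains $Q_0$ and all possible values of $x_{n+1}$. By Lemma \ref{lem:osc}(ii),
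\[
\hat\omega(H)\ge\min\{\omega_*,\,c\,e^{an}\omega_0/(1+K_c)\}.
\]
By Lemma \ref{lem:osc}(iv), the set defining $E_n$ fills a fraction of $H$ that is at most
\[
\mu_n:=C\big(\e_1+K(1+K_c)e^{-an/2}\big)^{1/r}.
\]
The conditional density of $x_{n+1}$ is at most $C\prod_k\kappa_{n,k}^{-1}$. Therefore
\[
\bbP(E_n\mid\text{past up to time }n)\le C\mu_n\prod_kS_{n,k}/\kappa_{n,k}.
\]
Using \eqref{eq:env} with $\eta=\mu_n^{1/(2d)}$ and decreasing $\theta$, we obtain
\[
\sum_{T_1\le n<M}\bbP(E_n)\le C\sum_{n\ge T_1}\big(K(1+K_c)e^{-an/2}\big)^{\theta}+CM\e_1^{\theta}.
\]
The first term is at most $1/4$ for $T_1$ large. The second is at most $1/4$ for $\e_1$ small, once $M$ has been fixed.

\medskip
\noindent\textbf{Step 4: A trial costs little.}
Let $\tau$ be the length of the trial, and let $\lambda:=(\Phi_\tau-\Phi_0)_+$. We claim that
\begin{equation}\label{eq:cost}
\bbE\lambda\le C(T_1+\log M).
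\end{equation}
By \eqref{eq:pot}, the first $T_1$ steps contribute at most $CT_1$ to the mean. The last step contributes at most $\bbE\max_{n\le M}\xi_n\le C\log M$.

Between the times $T_1$ and $\tau-1$ the motion is free. For the free motion, $Q_{T_1}$ and $Q_n$ both contain $p_{T_1}$. Lemma \ref{lem:osc}(i), applied to the smallest box containing both, gives
\[
\Phi_n-\Phi_{T_1}\le C+r\log\Big(1+2\max_k\rho_{T_1,k}/\kappa_{n,k}\Big)\qquad(T_1<n\le M).
\]
By \eqref{eq:free} with $\gamma'=0$, the right-hand side has an exponential tail, uniformly in $n$. The mean of its maximum over $n\le M$ is thus at most $C\log M$. This proves \eqref{eq:cost}.

\medskip
\noindent\textbf{Step 5: Counting the updates.}
In the window $[0,L]$, let $\calN$ be the number of updates, $\calN^{\rm out}$ the number of updates from outer states, and $\calN^{\rm co}$ the number of coasting times. Let $J$ be the number of trials and $\mathcal R$ the total length of the runs. If $\zeta>L$, the episodes tile the window. Then \eqref{eq:pot} and \eqref{eq:gain} give
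\begin{align*}
\calN&\le\calN^{\rm out}+\calN^{\rm co}+M+\mathcal R+(T_1+1)J,\\
\tfrac a2\mathcal R&\le\Phi_0-\Phi_L+(\calN^{\rm co}+M)\log K+\sum_{n\le L}\chi_n+\sum_{\rm trials}\lambda.
\end{align*}
Whatever the value of $\zeta$, define for the test particle
\[
Z:=(T_1+1)J+\frac2a\sum_{n\le L}\chi_n+\frac2a\sum_{\rm trials}\lambda\ \ge0.
\]
At most $L/M+1=M+1$ trials are successful, so Step 3 gives $\bbE J\le(M+1)/q$. By \eqref{eq:cost},
\[
\bbE Z\le C\e L+Cq^{-1}M(T_1+\log M)\le C\e L
\]
for $M$ large. We also require that $M\log K\le\e L$. By \eqref{eq:pot}, the second moment of $Z$ is bounded uniformly over the windows.

We now return to the true particle. Let $B$ be the event that, during the window, $i$ leads or one of $f(P^i)$ and $f(G)$ decreases by more than $\delta$. On $B^c$, the test particle is the true one and $\zeta>L$. On $B$, we use $\calN\le L$ and $\Phi_L-\Phi_0\le L\log K+\sum_n\chi_n$. In both cases,
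\[
\calN\le\frac2a(\Phi_0-\Phi_L)+\calN^{\rm out}+C(\calN^{\rm co}+M+L\mathbf 1_B)\log K+Z+\frac2a\sum_{n\le L}\chi_n,
\]
where all quantities except $Z$ now refer to the true particle.

Sum this inequality over the windows up to time $T$ and over $i$. The first term telescopes, and its sum is bounded above because $\Phi\ge0$. The terms $Z$ and $\chi_n$ are controlled by \eqref{eq:slln}. The terms $\calN^{\rm out}$ and $\calN^{\rm co}$ are controlled by Lemmas \ref{lem:outer} and \ref{lem:coast}. There are at most $T$ leads in all, and only finitely many decrements exceed $\delta$. So $B$ occurs for at most $T+O(1)$ pairs of a particle and a window. We conclude that
\[
\sum_i\#_T\{i\text{ is updated}\}\preceq C\e NT+CLT\log K.
\]
Taking $N_0\ge\e^{-1}L\log K$ completes the proof.
\end{proof}

\section{Global convergence and rates}\label{sec:glob}

\subsection{The swarm does not collapse}
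For $b\in(0,1)$, call a particle \emph{ready} if $|v_k|\ge b\bar v$ and $|x_k|\le\bar v/b$ for all $k$.

\begin{proposition}\label{prop:ready}
Let $\gamma>0$. There are $b$, $N_0$ and $\Gamma_0$, depending only on $d,r,w,c_1,c_2$, such that for $N\ge N_0$ and $\bar v\ge\Gamma_0$,
\[
\#_T\{\text{no particle is ready}\}\preceq T/2.
\]
\end{proposition}
\begin{proof}
Fix a particle and a coordinate. We apply Lemma \ref{lem:tight} twice.

First let $Y_n=\log(\bar v/|v_n|)$. By \eqref{eq:step}, its increments have exponential upper tails. Let $B_n$ be the event that the particle is updated during $(n,n+m]$. On $B_n^c$ it does not lead. If moreover the coordinate is not clamped during this period, it performs the free motion in the environment of its test particle. By \eqref{eq:free} and \eqref{eq:step}, that motion satisfies $|v_{n+m}|\ge e^{\gamma m/4}|v_n|$ with probability tending to one as $m\to\infty$. If instead the coordinate is clamped at a time $t\in(n,n+m]$, then $Y_t=0$. In that case $Y_{n+m}\le Y_*-\gamma m/4$ outside an event of small probability, provided that $Y_*$ is large in terms of $m$. So Lemma \ref{lem:tight} applies with $\mu=\gamma/4$.

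Next let $Y_n=|x_n|/\bar v$, whose increments are at most $1$. If $Y_n\ge Y_*$ and $\phi\ge2/(Y_*-1)$, the next step is clamped and directed toward the origin. For large $Y_*$, Lemma \ref{lem:tight} thus applies with $m=\mu=1$ and $B_n=\emptyset$.

Summing over the coordinates, we find $b>0$ such that
\[
\#_T\{i\text{ is not ready}\}\preceq T/4+C\,\#_T\{i\text{ is updated}\}.
\]
We average over $i$ and apply Proposition \ref{prop:rare}.
\end{proof}

\subsection{Steering a particle}

\begin{lemma}\label{lem:steer}
For every $b\in(0,1)$ and all sufficiently small $\sigma>0$, there are $T_0$, $\Gamma$ and $q>0$ with the following property. Let $0<s\le\bar v$ and $R\le s/\Gamma$. Suppose that, at a stopping time, a particle satisfies
\[
bs\le|x_k|+|v_k|\le s/b\qquad\text{for all }k,
\]
and that from then on its attractors are surely in $[-R,R]^d$. Then, conditionally on the past:
\begin{itemize}
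\item[(i)] with probability at least $q$, after $T_0$ steps we have $\sigma s/2\le|x_k|\le\sigma s$ and $|v_k|\le\sigma|x_k|$ for all $k$;
\item[(ii)] for every Borel set $E\subset[-R,R]^d$, the position after $T_0+1$ steps lies in $E$ with probability at least $q\vol(E)/s^d$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling, assume that $s=1\le\bar v$. In this proof the constants may depend on $b$. We first steer the deterministic system
\[
v'=\Pi(wv-\phi x),\qquad x'=x+v',\qquad\phi\in[0,1].
\]
One step with $\phi=0$ or $\phi=1$ gives $|v|\ge c$, say $v\ge c$. While $x<0$, take $\phi=1$. Each such step either has velocity $\bar v\ge1$ or ends at $wv>0$ with velocity at least $wv$. After a bounded number of steps, we thus have $x\ge0$ and $v\ge c$. A step with $\phi=0$ gives $x\ge v\ge c$. A step with $\phi=wv/x$ then brings the system to rest at a point $x_1\in[c,C]$.

Let $\sigma<c$. In the remaining steps up to time $T_0$, move from $x_1$ to $3\sigma/4$ with constant velocity $-\nu$. This requires $\phi=\nu/x_1$ in the first step and $\phi=(1-w)\nu/x$ afterwards. For large $T_0$, these controls lie in $[0,1]$ and $\nu\le\sigma^2/4$.

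In every coordinate and step, the random coefficient $c_1u+c_2u'$ is within $\e$ of the prescribed control with probability at least $c\e^2$. If this always happens, the true trajectory is within $C^{T_0}(\e+R)$ of the deterministic one, because $\Pi$ is $1$-Lipschitz. This proves (i).

For (ii), start from a state as in (i), say with $x>0$ in a given coordinate. The next position before clamping is
\[
x+wv-c_1u(x-p)-c_2u'(x-g).
\]
Since $c_1+c_2>1$, while $|v|/x$ and $R/x$ are small, its density on $[-R,R]$ is at least $c/x$. Reaching this interval takes a step shorter than $\bar v$, so the clamp is inactive. The coordinates are conditionally independent, and (ii) follows after decreasing $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $x^*\in\calK$ be a global minimizer, and move the origin to $x^*$. The attractors lie in $[-2,2]^d$. After enlarging $\Gamma_0$, Lemma \ref{lem:steer} applies to any ready particle, with $s=\bar v$, $R=2$, and $b/3$ in place of $b$.

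Let $\tau_1$ be the first time at which some particle is ready. Let $\tau_{j+1}$ be the first such time after $\tau_j+T_0$. By Proposition \ref{prop:ready}, almost surely $\tau_j\le3(T_0+1)j$ for all large $j$.

At time $\tau_j+T_0+1$, the particle that was ready at time $\tau_j$ lies in $[-\varrho,\varrho]^d$ with conditional probability at least $q'\varrho^d$. Here $\varrho\le1$ is arbitrary and $q'=q\bar v^{-d}$. For $\varrho_j^d=2\log j/(q'j)$, the first $j$ attempts all miss $[-\varrho_j,\varrho_j]^d$ with probability at most $j^{-2}$. Since $\nabla f(x^*)=0$, we have $f-\underline f\le C_f\varrho_j^2$ on this cube. The Borel--Cantelli lemma and the monotonicity of $f(G_n)$ complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
Take $x^*=0$. In this proof, constants may depend on all the data, except for $q_1$ below. On $\calK$, the function $f-\underline f$ is comparable to $|x|^2$.

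Consider a ready particle $i$, and put $h:=(f(P^i)-\underline f)^{1/2}$. From this time on, both of its attractors stay in $[-R,R]^d$ with $R=Ch$. A visit to $E:=[-ch,ch]^d$ at least halves $h$. We claim that
\begin{equation}\label{eq:halve}
\bbP\big(h\text{ is halved within }C\log(2+1/h)\text{ steps}\mid\text{past}\big)\ge c\,h^{1/(2\beta)}.
\end{equation}
For $h$ bounded below, this follows from Lemma \ref{lem:steer}(ii) with $R=2$. So let $h$ be small.

\medskip
\noindent\textbf{Step 1: Choice of the neighborhood.}
Let $l$ be a large integer, and put $m=l^2$. At the parameter $\pi_*$, property (R3) gives $q_1>0$, independent of $l$, such that
\[
\bbP\big(\big|\log|\bfA_mz|-t\big|\le l/4\big)\ge q_1\qquad(|z|=1,\ -2l\le t\le0).
\]
Fix $l$ so large that $d\log(1/q_1)/l\le1/(2\beta)$. For a fixed realization of the noise, $\log|\bfA_mz|$ is continuous in the parameters, uniformly in $z$ and in the realization. Hence, on a neighborhood $\mathcal U$ of $\pi_*$,
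\begin{equation}\label{eq:clt}
\bbP\big(\big|\log|\bfA_mz|-t\big|\le l/2\big)\ge q_1\qquad(|z|=1,\ -2l\le t\le0).
\end{equation}

\noindent\textbf{Step 2: Descent to the scale $h$.}
Apply Lemma \ref{lem:steer}(i) with $s=\bar v$ and $\sigma$ small in terms of $m$. With probability bounded below, every pair $z_k=(x_k,v_k)$ then satisfies
\begin{equation}\label{eq:window}
\big|\log(|z_k|/s_j)\big|\le l,\qquad s_j:=\sigma\bar ve^{-jl},
\end{equation}
with $j=0$.

Suppose that \eqref{eq:window} holds for some $j$. The next $m$ steps are unclamped by the choice of $\sigma$. They map $z_k$ to $\bfA_mz_k$, up to an error of at most $C^mR$. Use \eqref{eq:clt} with $t=\log(s_{j+1}/|z_k|)\in[-2l,0]$, independently in each coordinate. If $s_j\ge\Gamma'R$ for a large constant $\Gamma'$, the error changes the logarithm by at most $l/2$. Thus \eqref{eq:window} holds for $j+1$ with probability at least $q_1^d$.

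We stop at the last index $J$ with $s_J\ge\Gamma'R$. Then $J\le l^{-1}\log(1/h)+C$, and $s_J$ is comparable to $h$. For $\Gamma'$ large, Lemma \ref{lem:steer}(ii) with $s=s_J$ shows that the particle now hits $E$ with probability bounded below. The total probability is at least $c\,q_1^{dJ}\ge c\,h^{1/(2\beta)}$. This proves \eqref{eq:halve}.

\medskip
\noindent\textbf{Step 3: Counting the attempts.}
Fix $n$, and make successive attempts of length $T_n=\lceil C\log n\rceil$. Each starts at the first available time at which some particle is ready. By Proposition \ref{prop:ready}, almost surely at least $n/(3T_n)$ attempts are completed by time $n$, for all large $n$.

Call an attempt successful if it halves the value of $h$ of its particle, or if it starts with $h<n^{-\beta}$. By \eqref{eq:halve}, each attempt succeeds with conditional probability at least $cn^{-1/2}$. If $f(G_n)-\underline f>n^{-2\beta}$, then every particle has $h>n^{-\beta}$ up to time $n$, so at most $CN\log n$ attempts have succeeded. By comparison with a binomial law, the probability of so few successes among the first $\lfloor n/(3T_n)\rfloor$ attempts is at most $\exp(-n^{1/3})$ for large $n$. The Borel--Cantelli lemma gives $f(G_n)-\underline f\le n^{-2\beta}$ eventually, which proves the theorem. \qed

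\begin{proof}[Proof of Corollary \ref{cor:KE}]
The triple $(w,2,2)$ belongs to $\mathcal A$ for every $w\in(0,1]$. The exponent $\gamma$ is the infimum over $n$ of the continuous functions $n^{-1}\bbE\log\|\bfA_n\|$. By (R2) and superadditivity, it is also the supremum of the continuous functions $n^{-1}\min_{|z|=1}\bbE\log|\bfA_nz|$. Hence $\gamma$ is continuous.

By (R1), $\gamma(1,2,2)>0$. For $c_1=c_2$, the second moments of $\bfA_n$ decay exponentially when $c_1+c_2<24(1-w^2)/(7-5w)$, see \cite{Pol09}. Thus $\gamma(w,2,2)<0$ for $1/3<w<1/2$. We take $w_*$ to be the largest zero of $w\mapsto\gamma(w,2,2)$.
\end{proof}

\section{Trapping in the stable regime}\label{sec:trap}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
Take $x^\circ=0$ and $f(0)=0$. Constants may now depend on $f$. Remove the clamp, and change $f$ outside a small ball so that $c|x|^2\le f(x)\le C|x|^2$ everywhere. Then $G_n=0$ for all $n$. The modified and the true swarm agree as long as all positions and velocities are small.

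Fix a particle of the modified swarm. Put $h_n:=f(p_n)^{1/2}$, which is nonincreasing and satisfies $|p_n|\le Ch_n$. Since $\gamma<0$, there are $m$ and $\theta\in(0,1)$ with $\bbE\|\bfA_m\|^\theta\le1/4$. Set $I_n:=\sum_k|(x_{n,k},v_{n,k})|^\theta$. Treating the terms containing $p_n$ as a perturbation and iterating, we find $C_1$ such that
\begin{equation}\label{eq:contr}
\bbE I_{jm}\le\tfrac14I_0+C_1h_0^\theta\qquad\text{for all }j\ge1.
\end{equation}

By (R1), $w<1$. Thus $A(\phi_0)$ has spectral radius less than one for $0<\phi_0<\min\{1,c_2\}$. Suppose that $I_0\le4C_1h_0^\theta$. If $u$ is close to $0$ and $c_2u'$ is close to $\phi_0$ in all coordinates for sufficiently many steps, the particle reaches a point where $f\le h_0^2/4$. So there are a multiple $m'$ of $m$ and $q>0$ such that $\bbP(h_{m'}\le h_0/2)\ge q$.

Define
\[
\Psi_n:=I_n+C_2h_n^\theta,\qquad C_2:=\frac{2C_1}{q(1-2^{-\theta})}.
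\]
Using \eqref{eq:contr}, we obtain
\[
\bbE\Psi_{m'}\le\begin{cases}\frac14I_0+(C_2-C_1)h_0^\theta&\text{if }I_0\le4C_1h_0^\theta,\\[2pt]\frac12I_0+C_2h_0^\theta&\text{if }I_0>4C_1h_0^\theta.\end{cases}
\]
In both cases $\bbE\Psi_{m'}\le(1-c)\Psi_0$. Iterating, we get
\[
\bbE\sum_{n\ge0}e^{c'n}I_n\le C\Psi_0\le C\e^\theta
\]
for some $c'>0$. By Markov's inequality, with probability $1-O(N\e^\theta)$ all particles stay in the region where the two swarms agree, and they converge exponentially fast to $0$.
\end{proof}

\appendix

\section{Oscillation of the objective on boxes}\label{app:osc}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Let $F$ be a nonconstant polynomial of degree at most $r$, and let $z\in Q$. After rescaling $Q$ to the unit cube, equivalence of norms shows that $\osc_QF$ is comparable to
\begin{equation}\label{eq:poly}
\sum_{1\le|\alpha|\le r}|\partial^\alpha F(z)|\prod_k|Q|_k^{\alpha_k},
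\end{equation}
with constants depending only on $d$ and $r$. Consequently,
\[
C^{-1}(\min_k\lambda_k)\osc_QF\le\osc_HF\le C(\max_k\lambda_k)^r\osc_QF.
\]
The Remez inequality of Brudnyi and Ganzburg \cite{BG73} states that
\[
\sup_H|F|\le(4d\vol H/\vol E)^r\sup_E|F|
\]
for measurable $E\subset H$ of positive volume. Applied to $F-t$, it gives
\[
\vol\{x\in H:|F-t|\le\eta\osc_HF\}\le C\eta^{1/r}\vol H.
\]

Now let $F$ be the Taylor polynomial of $f$ of degree $r$ at a point $z\in Q\cap\calK$. By Assumption \ref{as:type}, compactness and \eqref{eq:poly}, every box $Q'\ni z$ with $|Q'|_\infty\le1$ satisfies $\osc_{Q'}F\ge2c_f|Q'|_\infty^r$. Here $c_f>0$ does not depend on $z$. The Taylor remainder on $Q'$ is $o(|Q'|_\infty^r)$, uniformly in $z$. Hence there is $s_0\in(0,1]$ such that
\[
\sup_{Q'}|f-F|\le\min\{\e_1,1/4\}\osc_{Q'}F\qquad\text{if }|Q'|_\infty\le s_0.
\]
The polynomial estimates now give (i), (ii) and (iv) when $|H|_\infty\le s_0$, for any value of $\omega_*$. Passing to a smaller box if necessary, we also get
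\begin{equation}\label{eq:low}
\omega(Q)\ge c_f\min\{|Q|_\infty,s_0\}^r
\end{equation}
for every box $Q$ meeting $\calK$. Set $\omega_*:=c_f(s_0/2)^r$. Then (iii) follows from \eqref{eq:low}.

Suppose finally that $|H|_\infty>s_0$. Then $\hat\omega(H)=\omega_*$, which gives (ii). Since $|Q|_\infty\ge s_0/\max_k\lambda_k$, the bound \eqref{eq:low} gives (i). For (iv), cut $H$ into boxes whose longest sides lie in $[s_0/2,s_0]$. Those meeting $\calK$ have oscillation at least $\omega_*$, and we apply the case already proved to each of them.
\end{proof}

\section{Proof of the tightness criterion}\label{app:tight}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Here $C$ depends only on $C_0,\mu,m,Y_*$. Set
\[
\xi_n:=\max\{Y_{n+m}-Y_n,-\mu m\},\qquad q_n:=\bbP(B_n\mid\calF_n).
\]
The nonnegative variable $\xi_n+\mu m$ has conditional $L^2$ norm at most $(\mu+C_0)m$. It vanishes unless $Y_{n+m}>Y_n-\mu m$. By the Cauchy--Schwarz inequality, on $\{Y_n\ge Y_*\}$,
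\[
\bbE[\xi_n\mid\calF_n]\le-\mu m+(\mu+C_0)m\sqrt{\e_0+q_n}\le-\mu m/2+C\sqrt{q_n}.
\]
For $K\ge Y_*$, let $\psi(y):=\int_0^y\min\{1,t/K\}\,dt$. This function is nondecreasing and satisfies $\psi''\le1/K$, so
\[
\psi(Y_{n+m})-\psi(Y_n)\le\psi'(Y_n)\xi_n+\xi_n^2/(2K).
\]
The sum of the left-hand side over $n<T$ is at least $-\sum_{n<m}\psi(Y_n)$. The right-hand side has bounded first conditional moment, but its square need not be integrable. We therefore use the sharper bound
\[
\psi(Y_{n+m})-\psi(Y_n)\le\psi'(Y_n)\xi_n+\min\{\xi_n^2/(2K),|\xi_n|\}=:\vartheta_n,
\]
which holds because $0\le\psi'\le1$. The variables $\vartheta_n$ have bounded second moments, and
\[
\bbE[\vartheta_n\mid\calF_n]\le-\tfrac{\mu m}2\mathbf 1\{Y_n\ge K\}+C\sqrt{q_n}+C/K.
\]
By \eqref{eq:slln},
\[
\#_T\{Y_n\ge K\}\preceq CT/K+C\sum_{n<T}\sqrt{q_n}.
\]
Finally, $\sqrt{q_n}\le\e'+q_n/\e'$ for every $\e'>0$, and $\sum_{n<T}q_n\preceq\#_T\{B_n\}$ by \eqref{eq:slln}. Choosing $K$ large and $\e'$ small proves the lemma.
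\end{proof}

\end{document}
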